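# Identities of Connection Algebras: The Geometries They Define and Determine

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vector fields on a manifold with an affine connection form an algebra under covariant differentiation. Euclidean spaces, Lie groups, symmetric spaces and reductive homogeneous spaces are each characterised locally by polynomial identities of this algebra. We determine all classes of manifolds that can be characterised in this way. In bounded dimension they arise by confining the torsion and curvature to a class of finite-dimensional algebras closed under subalgebras, quotients and Zariski limits, and each of them is defined by a single identity in a single vector field. In particular, in each dimension every natural polynomial curvature condition, such as Ricci flatness, is an identity. Conversely, two simply connected homogeneous Riemannian manifolds have the same identities exactly when they differ by rescaling de Rham factors and by Cartan duality. The results also decide when the order of every Runge–Kutta method carries over from one manifold to another.

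*Key words:* connection algebra; polynomial identity; symmetric spaces; order conditions

*2020 Mathematics Subject Classification:* 53C05; 17A30; 53C35; 65L06

## 1 Introduction

An affine connection turns the vector fields of a manifold into a non-associative algebra, its connection algebra. The Taylor expansion of an intrinsic numerical integrator is a series in this algebra. Its polynomial identities therefore decide which order conditions an integrator has to meet on the manifold.

Four geometries going back to Nomizu [17] have been matched with identities.

- Euclidean spaces give pre-Lie algebras, with free objects described in [4].
- Lie groups give post-Lie algebras [14, 21].
- Symmetric spaces give the Lie admissible triple algebras of Munthe-Kaas and Stava [15], who found a basis of the free algebra with a view to the integrators of [13].
- Reductive homogeneous spaces give the post-Lie–Yamaguti algebras of Stava [20].

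The algebra of an unrestricted connection is studied in [1, 5, 8].

These works treat one geometry at a time. Two general questions lie behind them: which geometries can be described by identities, and how much of a manifold do its identities remember? This article answers both.

The main results are Theorems 3.3, 3.4 and 3.6. The first is a Nullstellensatz. It describes all manifolds that satisfy the identities of a given manifold or family, and shows that these are exactly the manifolds to which the order of every Runge–Kutta method transfers. The second classifies the geometries of bounded dimension that are defined by identities, and shows that one identity always suffices. The third says that, apart from scale, Cartan duality is the only ambiguity in recovering a simply connected homogeneous Riemannian manifold from its identities. Classes of unbounded dimension are described in Corollary 4.2 and Theorem 8.1.

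The closest algebraic precedent is Razmyslov's theorem that finite-dimensional prime algebras over an algebraically closed field are determined by their identities [18]. Connection algebras have infinite dimension, and the curvature structures that we recover need not be prime. From this theory we borrow the fact that alternating polynomials absorb traces [18, 23]. We combine it with the minimal realisation of tree series [2], and with the description of invariants by trees and cycles that underlies aromatic Butcher series [16].

Section 2 defines identities and Runge–Kutta methods, and Section 3 introduces curvature algebras and states the main theorems. Section 4 translates identities into tensor identities of the curvature, and Section 5 constructs the tensor identities we need. Section 6 proves the first two main theorems. In Section 7 we recover a manifold from its identities and treat symmetric spaces. Section 8 concerns unbounded dimension. A lemma on Taylor expansions is proved in the appendix.

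## 2 Identities of the connection algebra

A *manifold* will be a connected smooth real manifold $M$ with an affine connection $\nabla$, whose torsion and curvature are $T$ and $R$. Classes of manifolds are assumed non-empty. The *connection algebra* is the space $\mathfrak X_M$ of vector fields with the operations
$$X\rhd Y=\nabla_XY,\qquad [X,Y]=-T(X,Y).$$
The bracket is the one used for post-Lie algebras. It vanishes on symmetric spaces and on Riemannian manifolds. If $[X,Y,Z]$ denotes $X\rhd(Y\rhd Z)-(X\rhd Y)\rhd Z$ minus the same expression with $X$ and $Y$ exchanged, then
$$R(X,Y)Z=[X,Y,Z]-[X,Y]\rhd Z.\tag{2.1}$$

### 2.1 Geometries defined by identities

A *polynomial* is an element of the free real algebra with two bilinear operations $\rhd$ and $[\,,]$ on variables $y_1,y_2,\dots$.

**Definition 2.1.** A polynomial is an *identity* of $M$ if it vanishes for all values of its variables in $\mathfrak X_M$. We write $\operatorname{Id}(M)$ for the set of identities of $M$, and $\operatorname{Id}(\mathcal K)$ for those common to a class $\mathcal K$. A class is *equational* if it consists of all manifolds satisfying some set of identities.

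For example, the locally symmetric spaces form an equational class [15, Proposition 2.3].

### 2.2 Runge–Kutta methods

Let $\operatorname{Log}_x$ be the local inverse of the geodesic exponential $\operatorname{Exp}_x$. For small vector fields $a,b$, put $x'=\operatorname{Exp}_xa(x)$ and define
$$(a\star b)(x)=\Pi^{-1}b(x'),\qquad (a\circ b)(x)=\operatorname{Log}_x\operatorname{Exp}_{x'}b(x'),$$
where $\Pi$ is parallel transport along the geodesic from $x$ to $x'$. An *increment* is a formal expression $\theta$ built from the symbol $hf$ by $\star$, $\circ$ and real linear combinations. Given any manifold, vector field $f$ and small step $h$, it defines the *Runge–Kutta method* $x\mapsto\operatorname{Exp}_x\theta(x)$. On $\mathbb R^n$ these are the classical explicit Runge–Kutta methods.

Let $\theta_{\rm ex}(x)=\operatorname{Log}_x\varphi_h(x)$, where $\varphi_h$ is the flow of $f$. A method has *order at least $p$ on $M$* if $\theta(x)-\theta_{\rm ex}(x)=O(h^{p+1})$ for all $f\in\mathfrak X_M$ and $x\in M$.

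**Lemma 2.2.**

(a) *Every increment, and also $\theta_{\rm ex}$, has a Taylor series $\sum_{k\ge1}h^kw_k(f)$, where $w_k$ is a homogeneous polynomial of degree $k$ independent of $M$.*

(b) *The polynomials $w_1,\dots,w_p$ of an increment can be prescribed arbitrarily.*

The proof is in the appendix. On $\mathbb R^n$, part (b) goes back to Butcher [3].

## 3 Curvature algebras, trees and the main theorems

### 3.1 Curvature algebras

Let $\Omega$ consist of operation symbols $T_k$ of arity $k+2$ and $R_k$ of arity $k+3$, for $k\ge0$. An *$\Omega$-algebra* is a finite-dimensional complex vector space with one multilinear operation for each symbol.

The *curvature algebra* $V_xM$ is the complexified tangent space at $x$, with $T_k=\nabla^kT$ and $R_k=\nabla^kR$. On a symmetric space only $R_0$ survives, and $V_xM$ is the complexified Lie triple system. The differential of an affine map is a homomorphism of curvature algebras. Hence autoparallel submanifolds give subalgebras, and affine submersions give quotients.

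### 3.2 Trees

For a vector field or a function $y$, let $y^{(k)}$ be the symmetrisation of $\nabla^ky$, so that $y^{(0)}=y$. For a vector field, $y^{(k)}(a_1,\dots,a_k)$ is the symmetrised tree $\mathfrak s(a_1\cdots a_k)\rhd y$ of [15]. A *tree polynomial* is a real linear combination of expressions built from the symbols $T_k$, $R_k$ and $y_s^{(k)}$. The degree counts the symbols $y_s^{(k)}$. The next lemma is a form of the classical reduction theorem; compare [8].

**Lemma 3.1.**

(a) *Every tree polynomial agrees on all manifolds with a polynomial, and conversely. Degrees are preserved.*

(b) *At a given point, any finitely many of the symmetric maps $y^{(k)}$ of a vector field can be prescribed.*

*Proof.* (a) For a tensor field $S$ with values in $TM$,
$$a_0\rhd S(a_1,\dots,a_k)=(\nabla S)(a_0,\dots,a_k)+\sum_jS(a_1,\dots,a_0\rhd a_j,\dots,a_k).$$
Together with (2.1), this expresses $T_k$, $R_k$ and $\nabla^ky$ recursively as polynomials. It also shows that the span of the expressions in $T_k$, $R_k$ and $\nabla^ky_s$ is closed under both products, so this span contains all polynomials.

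It remains to symmetrise. Apply the Ricci identity
$$\nabla^2_{a,b}S-\nabla^2_{b,a}S=R(a,b)\cdot S-\nabla_{T(a,b)}S\tag{3.1}$$
to $S=\nabla^jy$, and differentiate it $k-j-2$ times. We see that exchanging two adjacent arguments of $\nabla^ky$ changes it by expressions built from $\Omega$ and one derivative of $y$ of order less than $k$. Induction on $k$ removes all unsymmetrised derivatives.

(b) Let $q$ be a polynomial map of $T_xM$ to itself. Near $x$, let $y(\operatorname{Exp}_xv)$ be the parallel transport of $q(v)$ along the radial geodesic. Then $y^{(k)}$ at $x$ is the $k$-th derivative of $q$ at $0$. ∎

### 3.3 Closed classes

The $\Omega$-algebra structures on $\mathbb C^d$ form an affine space $A_d$, whose countably many coordinates are the structure constants. A subset is *Zariski closed* if it is the zero set of a family of polynomials in these coordinates.

**Definition 3.2.** A non-empty class of $\Omega$-algebras is *closed* if it is stable under isomorphisms, subalgebras and quotients, and meets every $A_d$ in a Zariski closed set. For a class $\mathcal K$ of manifolds, $\overline{\mathcal K}$ is the smallest closed class containing all their curvature algebras.

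We call $\mathcal K$ *locally bounded* if, for each $m$, the subalgebras generated by $m$ elements in its curvature algebras have bounded dimension. A single manifold, or any class of bounded dimension, is locally bounded. So is the class of all spheres, where every subspace is a subalgebra. So is the class of real Grassmannians of $k$-planes for fixed $k$: tangent vectors are matrices with $k$ rows, and the rows of a triple product lie in the span of the rows of its arguments.

**Theorem 3.3 (Nullstellensatz).** *Let $\mathcal K$ be a locally bounded class and let $N$ be any manifold. The following are equivalent:*

1. $\operatorname{Id}(\mathcal K)\subset\operatorname{Id}(N)$.
2. *For every $p$, each Runge–Kutta method of order at least $p$ on all members of $\mathcal K$ has order at least $p$ on $N$.*
3. *Every curvature algebra of $N$ belongs to $\overline{\mathcal K}$.*

**Theorem 3.4 (classification).** *For a class $\mathcal K$ of manifolds of dimension at most $n$, the following are equivalent:*

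1. *$\mathcal K$ is equational.*
2. *$\mathcal K$ is defined by one homogeneous identity in one vector field.*
3. *For some $p$ and some Runge–Kutta method, $\mathcal K$ consists of all manifolds on which the method has order at least $p$.*
4. *For some closed class $\mathcal C$, the class $\mathcal K$ consists of all manifolds whose curvature algebras lie in $\mathcal C$.*

**Corollary 3.5.** *Let $Z\subset A_n$ be Zariski closed and $\mathrm{GL}_n(\mathbb C)$-invariant. There is a homogeneous polynomial in one variable that is an identity of an $n$-dimensional manifold exactly when all its curvature algebras lie in $Z$.*

*Proof.* The algebras in $Z$, together with all algebras of dimension less than $n$, form a closed class. ∎

This applies to the vanishing of any tensor formed from the $\nabla^kT$ and $\nabla^kR$ by products and contractions. For instance, there is a Runge–Kutta method whose order on a four-dimensional spacetime reaches a certain value exactly when the vacuum Einstein equations hold.

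**Theorem 3.6 (rigidity).** *Let $M$ and $N$ be simply connected homogeneous Riemannian manifolds with their Levi-Civita connections. Then $\operatorname{Id}(M)=\operatorname{Id}(N)$ if and only if $N$ is isometric to a manifold obtained from $M$ by rescaling its irreducible de Rham factors and replacing some symmetric factors by their duals.*

## 4 Tensor identities: a normal form for identities

A *term* is an expression built from variables $z_1,z_2,\dots$ by the symbols of $\Omega$. The variables themselves count as terms. Let $\mathcal P$ be the commutative polynomial ring over $\mathbb C$ in indeterminates $X_{i,u}$, where $i\ge1$ and $u$ is a term.

A *marking* $\mu$ of an $\Omega$-algebra $V$ is a choice of vectors $v_j\in V$ and covectors $\alpha_i\in V^*$. We evaluate elements of $\mathcal P$ at $\mu$ by
$$X_{i,u}(\mu)=\alpha_i\bigl(u(v_1,v_2,\dots)\bigr).$$
A *relation* of $V$ is an element of $\mathcal P$ that vanishes at all markings. It has no constant term. Let $J(M)$ be the ideal of relations common to all $V_xM$, and define $J(\mathcal K)$ likewise.

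By taking homogeneous components and polarising in the covectors, each relation becomes equivalent to finitely many of the form
$$P=\sum_sc_sX_{1,u_{s1}}\cdots X_{k,u_{sk}},\qquad k\ge1.\tag{4.1}$$
For manifolds we may take the $c_s$ real, by separating real and imaginary parts. To say that (4.1) is a relation of $V$ is to say that
$$\sum_sc_s\,u_{s1}\otimes\dots\otimes u_{sk}=0\quad\text{in }V^{\otimes k}\tag{4.2}$$
for all values of the variables. We call (4.2) a *tensor identity*. For matrix algebras such identities are studied in [7].

**Proposition 4.1.** *Call a polynomial $w$ and a finite set $\mathcal Q\subset\mathcal P$ equivalent if, for every manifold $M$, we have $w\in\operatorname{Id}(M)$ exactly when $\mathcal Q\subset J(M)$.*

(a) *Every polynomial is equivalent to a finite set $\mathcal Q$.*

(b) *Every finite set $\mathcal Q$ of elements without constant term is equivalent to a homogeneous polynomial in one variable.*

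*Proof.* By Lemma 3.1 we may work with tree polynomials. A tree polynomial is an identity of $M$ exactly when it vanishes in each $V=V_xM$ for all values $y_s^{(k)}\in\operatorname{Hom}(S^kV,V)$. Complex values may be used because the real ones are Zariski dense.

(a) Split $w$ into components homogeneous in each $y_s^{(k)}$, and polarise. This gives finitely many expressions, each multilinear in symmetric operations $\phi_1,\dots,\phi_r$. It suffices to test such an expression on the operations
$$\phi_i(a_1,\dots,a_k)=\alpha_i(a_1)\cdots\alpha_i(a_k)\,v_i,$$
since these span $\operatorname{Hom}(S^kV,V)$. Insert them and apply one more covector $\alpha_{r+1}$ to the result. Every tree becomes a product of numbers $\alpha_i(u(v_1,\dots,v_r))$, so the expression becomes an element of $\mathcal P$. These elements form $\mathcal Q$.

(b) We may assume that each $P\in\mathcal Q$ has the form (4.1) with real coefficients. Let $f$ be a variable, put $e=f^{(0)}$, and write
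$$f^{(l)}\langle a_1,\dots,a_j\rangle=f^{(l)}(e,\dots,e,a_1,\dots,a_j),\qquad 0\le j\le l.$$
Suppose $P$ involves $z_1,\dots,z_r$. Choose integers $l_1,\dots,l_r,m_1,\dots,m_k,q\ge2$ with $q\ge k$, so that all the integers chosen for all $P\in\mathcal Q$ are distinct. Substitute $z_j=f^{(l_j)}\langle\,\rangle$ in the terms and set
$$w_P=\sum_sc_s\,f^{(q)}\bigl\langle f^{(m_1)}\langle u_{s1}\rangle,\dots,f^{(m_k)}\langle u_{sk}\rangle\bigr\rangle.$$
If $P$ is a relation of $V$, then $w_P$ vanishes on $V$ by (4.2).

Conversely, suppose $P(\mu)\ne0$. Choose $e\in V$ and $\varepsilon\in V^*$ with $\varepsilon(e)=1$. Take $f^{(l_j)}=\varepsilon^{\otimes l_j}v_j$ and $f^{(q)}=\varepsilon^{\otimes q}e$, and for $m=m_i$ take
$$f^{(m)}(a_1,\dots,a_m)=\Bigl(\sum_t\alpha_i(a_t)\prod_{s\ne t}\varepsilon(a_s)-(m-1)\alpha_i(e)\prod_s\varepsilon(a_s)\Bigr)e.$$
Then $z_j=v_j$ and $f^{(m_i)}\langle a\rangle=\alpha_i(a)e$. Hence $w_P=P(\mu)e\ne0$.

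The sum $w'=\sum_Pw_P$ vanishes on $V$ exactly when each $w_P$ does, because we can set all but one of the operations $f^{(q)}$ to zero. Let $w'_1,\dots,w'_p$ be the homogeneous components of $w'$, and put
$$w=\sum_d\bigl(f^{(1)}\bigr)^{p-d}w'_d.$$
This is homogeneous of degree $p$. If $w'$ vanishes on $V$, then so do its components, and hence so does $w$. The converse follows by taking $f^{(1)}=\mathrm{id}$, since $f^{(1)}$ does not occur in $w'$. ∎

**Corollary 4.2.** *A class of manifolds is equational if and only if it is defined by tensor identities of the curvature algebras. For every class $\mathcal K$ and manifold $N$, the following are equivalent:*

- $\operatorname{Id}(\mathcal K)\subset\operatorname{Id}(N)$;
- $J(\mathcal K)\subset J(N)$;
- *$N$ satisfies the homogeneous one-variable identities of $\mathcal K$.*

## 5 Using minors to separate an algebra from a closed class

Fix $m\ge1$. In this section terms involve only $z_1,\dots,z_m$, and markings consist of $m$ vectors and $m$ covectors. Let $\mathcal P_m\subset\mathcal P$ be the corresponding subring.

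A *context* $c$ is a term with one additional variable, which occurs exactly once. On a marked algebra it defines a linear operator. A *$d$-minor* is an element
$$\Delta=\det\bigl(X_{i_s,\,c_s(u_t)}\bigr)_{1\le s,t\le d}\in\mathcal P_m,$$
where the $c_s$ are contexts and the $u_t$ are terms. Its value at a marking is $\det(\beta_s(b_t))$, with $\beta_s=\alpha_{i_s}\circ c_s$ and $b_t=u_t(v)$. Let $\mathcal D_d\subset\mathcal P_m$ be the ideal generated by the $d$-minors. Its elements are relations of every algebra of dimension less than $d$.

**Lemma 5.1.** *If all $d$-minors vanish at a marking of $V$, then some quotient of a subalgebra of $V$ has dimension less than $d$ and carries a marking with the same values of all $X_{i,u}$.*

*Proof.* The values of the terms span a subalgebra $U$. Put
$$I=\{a\in U:\alpha_i(c(a))=0\text{ for all }i\text{ and all contexts }c\}.$$
Filling all but one argument of an operation with terms gives a context, and contexts can be composed. Hence $I$ is an ideal of $U$. The marking descends to $U/I$. The dimension of $U/I$ is the rank of the matrix $(\alpha_i(c(u)))$, with rows indexed by $(i,c)$ and columns by $u$. This rank is less than $d$. ∎

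Let $Y_d$ be the affine space of marked $\Omega$-algebra structures on $\mathbb C^d$, and let $\mathbb C[Y_d]$ be its coordinate ring. Evaluation gives a homomorphism
$$\pi_d\colon\mathcal P_m\to\mathbb C[Y_d]^{\mathrm{GL}_d}.$$
In general it is not surjective, because terms cannot express traces. The minors make up for this.

**Lemma 5.2.** *The image $\pi_d(\mathcal D_d)$ is an ideal of $\mathbb C[Y_d]^{\mathrm{GL}_d}$.*

*Proof.* By the first fundamental theorem of invariant theory [22], the invariants are spanned by complete contractions of structure tensors, vectors $v_j$ and covectors $\alpha_i$. Each structure tensor and each vector has one upper index, and a covector has none. A connected component of a contraction is therefore either a tree rooted at a covector or a single cycle with trees attached. So the invariant ring is generated by the $\pi_d(X_{i,u})$ and the traces of contexts.

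The image of $\mathcal D_d$ is stable under multiplication by the first kind of generator. For the second kind, use
$$\operatorname{tr}(c)\,b_1\wedge\dots\wedge b_d=\sum_tb_1\wedge\dots\wedge c(b_t)\wedge\dots\wedge b_d,$$
which holds in dimension $d$. Pairing with $\beta_1\wedge\dots\wedge\beta_d$ shows that $\operatorname{tr}(c)\,\pi_d(\Delta)$ is the image of a sum of $d$-minors. ∎

**Proposition 5.3.** *Let $\mathcal C$ be a closed class, and let $W\notin\mathcal C$ have dimension $m$. Mark $W$ by a basis and its dual basis, and call this marking $\mu_W$. For every $d\ge m$ there is $P_d\in\mathcal P_m$ that is a relation of all members of $\mathcal C$ of dimension at most $d$ and satisfies $P_d(\mu_W)\ne0$.*

*Proof.* We use induction on $d$.

*Step 1: $d=m$.* Choose a polynomial $F$ on $A_m$ that vanishes on $\mathcal C\cap A_m$ but not at the structure constants of $W$ in the chosen basis. Let $\Delta=\det(X_{i,z_j})_{i,j\le m}$.

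If $\Delta\ne0$ at a marking of an $m$-dimensional algebra, then $v_1,\dots,v_m$ is a basis. By Cramer's rule, each structure constant $\gamma$ in this basis is a fixed element of $\mathcal P_m$ divided by $\Delta$. Thus
$$P_m=\Delta^{1+\deg F}F(\gamma)$$
is an element of $\mathcal P_m$ divisible by $\Delta$. It vanishes wherever $\Delta=0$, and in particular in dimension less than $m$. At the remaining markings of $m$-dimensional members of $\mathcal C$, it vanishes by the choice of $F$. It does not vanish at $\mu_W$.

*Step 2: from $d-1$ to $d$.* Let $Z\subset Y_d$ be the set of marked structures that belong to $\mathcal C$. It is Zariski closed and $\mathrm{GL}_d$-invariant. Suppose all $d$-minors vanish at a point of $Z$. The algebra supplied by Lemma 5.1 then lies in $\mathcal C$ and has dimension less than $d$. So $P_{d-1}$ vanishes at that point.

Hilbert's Nullstellensatz holds over $\mathbb C$ for countably many variables [11]. It gives an equation
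$$\pi_d(P_{d-1})^{\nu}=G_0+\sum_{j=1}^rG_j\,\pi_d(\Delta_j),\qquad \nu\ge1,$$
where the $\Delta_j$ are $d$-minors, the $G_j$ lie in $\mathbb C[Y_d]$, and $G_0$ vanishes on $Z$. Average this equation over the unitary group. The $G_j$ become $\mathrm{GL}_d$-invariant, and $G_0$ still vanishes on $Z$. By Lemma 5.2, the sum over $j$ now equals $\pi_d(Q)$ for some $Q\in\mathcal D_d$. Put
$$P_d=P_{d-1}^{\nu}-Q.$$
Then $P_d$ vanishes on $Z$. In dimension less than $d$ we have $Q=0$. Hence $P_d$ vanishes on the smaller members of $\mathcal C$, and $P_d(\mu_W)=P_{d-1}(\mu_W)^\nu\ne0$. ∎

## 6 Proof of Theorems 3.3 and 3.4

*Proof of Theorem 3.3.* (1)⇒(2). By Lemma 2.2(a), a method has order at least $p$ exactly when $p$ specific polynomials are identities.

(2)⇒(1). Let $w$ be a homogeneous one-variable polynomial of degree $p$. By Lemma 2.2 there is an increment with
$$\theta=\theta_{\rm ex}+h^pw(f)+O(h^{p+1})\tag{6.1}$$
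on all manifolds. It has order at least $p$ exactly where $w$ is an identity. So $N$ satisfies all homogeneous one-variable identities of $\mathcal K$, and Corollary 4.2 applies.

(3)⇒(1). The algebras satisfying the relations $J(\mathcal K)$ form a closed class. Indeed, a marking of a subalgebra or quotient of $V$ yields a marking of $V$ with the same values, and each relation is a polynomial condition on the structure constants. This class contains $\overline{\mathcal K}$, so $J(\mathcal K)\subset J(N)$.

(1)⇒(3). Suppose $W=V_yN$ is not in $\overline{\mathcal K}$, and let $m=\dim W$. Choose $d\ge m$ that bounds the dimensions of the $m$-generated subalgebras of the curvature algebras of $\mathcal K$. Take $P_d$ from Proposition 5.3 for the class $\overline{\mathcal K}$. Its value at a marking is computed in the subalgebra generated by $v_1,\dots,v_m$. Hence $P_d\in J(\mathcal K)$, while $P_d\notin J(N)$. This contradicts Corollary 4.2. ∎

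*Proof of Theorem 3.4.* Theorem 3.3 gives (1)⇒(4), with $\mathcal C=\overline{\mathcal K}$. If (4) holds, then $\overline{\mathcal K}\subset\mathcal C$, so the same theorem shows that every manifold satisfying $\operatorname{Id}(\mathcal K)$ is in $\mathcal K$. This gives (1). The implication (2)⇒(3) follows from (6.1), and (3)⇒(1) from Lemma 2.2(a).

It remains to prove (1)⇒(2). Let $\Sigma$ be a set of identities defining $\mathcal K$. In a chart of dimension $d$, an identity is equivalent to the vanishing of finitely many differential polynomials in the Christoffel symbols, namely its coefficients with respect to the jets of the vector fields.

The Ritt–Raudenbush theorem [10] states that a ring of differential polynomials over $\mathbb R$, in finitely many unknowns and commuting derivations, has the ascending chain condition on radical differential ideals. Hence some finite $\Sigma_0\subset\Sigma$ generates the same radical differential ideal as $\Sigma$ for every $d\le n$. The differential polynomials vanishing on given smooth Christoffel symbols form a radical differential ideal. So every manifold of dimension at most $n$ that satisfies $\Sigma_0$ also satisfies $\Sigma$.

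The condition $\dim M\le n$ is the relation $\det(X_{i,z_j})_{i,j\le n+1}$. By Proposition 4.1(a), the class $\mathcal K$ is therefore defined by finitely many relations. Proposition 4.1(b) replaces them by one homogeneous identity in one variable. ∎

## 7 Recovering a manifold from its identities

### 7.1 Homogeneous and algebraic connections

Call $M$ *homogeneous* if its affine transformations act transitively. Call $M$ *algebraic* if it is an open subset of the real locus of a smooth irreducible complex variety $M_{\mathbb C}$ defined over $\mathbb R$, and $\nabla$ is the restriction of an algebraic connection on $M_{\mathbb C}$.

We use Cartan's theorem [9, Chapter VI, §§6–7]. For analytic connections, a linear isomorphism of tangent spaces preserving all $\nabla^kT$ and $\nabla^kR$ extends through the exponential maps to a local affine isomorphism. Between complete simply connected analytic Riemannian manifolds, such a linear isometry extends to a global isometry.

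**Theorem 7.1.**

(a) *Two homogeneous manifolds have the same identities if and only if their curvature algebras are isomorphic.*

(b) *Two algebraic manifolds $M$ and $N$ have the same identities if and only if $M_{\mathbb C}$ and $N_{\mathbb C}$ contain non-empty open sets, in the classical topology, related by a biholomorphic affine map.*

*Proof.* Let $n=\dim M$. In case (a) put $F_M=\mathrm{GL}_n(\mathbb C)$, viewed as the set of bases of one curvature algebra. In case (b) let $F_M$ be the frame bundle of $M_{\mathbb C}$. In both cases $F_M$ is an irreducible variety, and the structure constants are regular functions on it. They define a map $j^M\colon F_M\to A_n$.

Let $Z_M$ be the Zariski closure of the image. It is also the closure of the set of structures isomorphic to some $V_xM$ with $x\in M$. In case (b) this holds because $M$ is Zariski dense in $M_{\mathbb C}$. Together with all algebras of smaller dimension, $Z_M$ forms a closed class. Theorem 3.3 therefore shows that $\operatorname{Id}(M)=\operatorname{Id}(N)$ exactly when the dimensions agree and $Z_M=Z_N$. This proves sufficiency in both cases, since a non-empty classically open subset of $F_M$ is Zariski dense.

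Now suppose $Z_M=Z_N$. Let $j_k$ retain only the operations $T_l$ and $R_l$ with $l\le k$. The sets $j_k^M(F_M)$ and $j_k^N(F_N)$ are constructible and dense in the same irreducible variety, so they meet. Thus
$$\{(a,b)\in F_M\times F_N:j_k^M(a)=j_k^N(b)\},\qquad k=0,1,\dots,$$
is a decreasing sequence of non-empty Zariski closed sets. It stabilises, so $j^M(a)=j^N(b)$ for some $a$ and $b$. This proves (a), and (b) follows from Cartan's theorem. ∎

### 7.2 Proof of Theorem 3.6

Rescaling a factor does not change the connection. Passing to the dual of a symmetric factor replaces $R$ by $-R$, and multiplication by $i$ is an isomorphism between the two curvature algebras. So the stated operations preserve the identities.

Conversely, suppose $\operatorname{Id}(M)=\operatorname{Id}(N)$. Theorem 7.1 gives an isomorphism $\phi$ of curvature algebras. The de Rham factors are homogeneous, complete and analytic. Their holonomy algebras are spanned by the operators $R_k(a_1,\dots,a_{k+2},\,\cdot\,)$; see [9, Chapter II, §10 and Chapter III, §9]. We extend all metrics $g$ complex bilinearly.

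*Step 1: the curvature algebra $V$ of a non-flat irreducible factor is simple.* Suppose $I$ is a proper non-zero ideal. The subspaces $I\cap\bar I$ and $I+\bar I$ are real and holonomy invariant, so $V=I\oplus\bar I$. An operation with one argument in $I$ and another in $\bar I$ then vanishes. For $a,b,c\in I$, put $d=R(a,b)c\in I$. We have
$$g(d,\bar d)=-g\bigl(c,R(a,b)\bar d\bigr)=0,$$
so $d=0$. The same holds on $\bar I$. Thus $R=0$, a contradiction.

The values of the operations span the product of these simple algebras, and the factors are the minimal ideals of that product. Hence $\phi$ matches the non-flat factors of $M$ with those of $N$, and the Euclidean factors have equal dimension. We may now assume that $M$ and $N$ are irreducible and non-flat.

*Step 2: reduction to a complex isometry.* The form $\phi^*g_N$ is symmetric and holonomy invariant. By irreducibility, $\phi^*g_N=\lambda g_M$ for some $\lambda\in\mathbb C^\times$. Contracting $R_k$ with itself gives
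$$|\nabla^kR^N|^2=\lambda^{-k-2}\,|\nabla^kR^M|^2.$$
The case $k=0$ shows that $\lambda$ is real. If $\lambda<0$, the case $k=1$ forces $\nabla R^M=0$ and $\nabla R^N=0$, so both spaces are symmetric. We then replace $N$ by its dual and $\phi$ by $i\phi$, which changes the sign of $\lambda$. After rescaling, we may assume $\lambda=1$.

*Step 3: reduction to a real isometry.* In orthonormal bases, $\phi\in\mathrm O_n(\mathbb C)$. Its polar decomposition is $\phi=\kappa\,e^{iS}$, with $\kappa\in\mathrm O_n(\mathbb R)$ and $S$ real and skew. For each $k$, the tensor
$$e^{iS}\cdot\nabla^kR^M=\kappa^{-1}\cdot\nabla^kR^N$$
is real. Taking complex conjugates shows that $e^{2iS}$ fixes $\nabla^kR^M$. Since $iS$ acts on tensors as a Hermitian operator, $e^{iS}$ fixes it too. So $\kappa$ carries every $\nabla^kR^M$ to $\nabla^kR^N$, and Cartan's theorem gives an isometry. ∎

### 7.3 Transfer of order between symmetric spaces

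For a semisimple target, the limits in Theorem 3.3 can be dispensed with. The reason is a stability property of the kind proved by Richardson for Lie algebras [19].

**Corollary 7.2.** *Let $\mathcal K$ be a locally bounded class of symmetric spaces, and let $N$ be a symmetric space with semisimple Lie triple system $\mathfrak n\ne0$. The conditions of Theorem 3.3 hold if and only if $\mathfrak n_{\mathbb C}$ embeds in the curvature algebra of some $M\in\mathcal K$.*

*If all the spaces are Riemannian of compact type, this happens if and only if $N$ is locally affinely isomorphic to a totally geodesic submanifold of some $M\in\mathcal K$.*

*Proof.* For the first assertion, it suffices to show that the complex Lie triple systems containing no copy of $\mathfrak n_{\mathbb C}$ form a closed class. Stability under subalgebras is clear.

By Lister's theorems [12], a finite-dimensional Lie triple system in characteristic zero has a Levi decomposition, and a semisimple one is a direct sum of simple ideals. Hence every surjection from a finite-dimensional system onto $\mathfrak n_{\mathbb C}$ splits. So homomorphisms from $\mathfrak n_{\mathbb C}$ lift along surjections, which gives stability under quotients.

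The set $E$ of Lie triple structures on $\mathbb C^d$ that contain $\mathfrak n_{\mathbb C}$ is constructible. Suppose its complement is not closed. Then some irreducible curve of structures meets $E$ in a finite non-empty set. A formal parameter on its normalisation gives a structure on $\mathbb C^d[[t]]$ whose reduction modulo $t$ contains $\mathfrak n_{\mathbb C}$. Lift this embedding successively modulo $t^2,t^3,\dots$. The result is an embedding over $\mathbb C((t))$. So the variety of embeddings dominates the curve, and $E$ contains almost all its points. This is a contradiction.

For the second assertion, write $\mathfrak u=\mathfrak k\oplus\mathfrak m$ for the compact semisimple Lie algebra of $M$, with involution $\sigma$. Suppose $\mathfrak n_{\mathbb C}\subset\mathfrak m_{\mathbb C}$. The real Lie algebra $\mathfrak h=\mathfrak n+[\mathfrak n,\mathfrak n]\subset\mathfrak u_{\mathbb C}$ is a perfect central extension of the compact semisimple Lie algebra of $N$, so it is isomorphic to it.

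Consequently $\exp\operatorname{ad}\mathfrak h$ and $\sigma$ generate a compact group of automorphisms of $\mathfrak u_{\mathbb C}$. By Cartan's fixed point theorem [6], this group preserves a compact real form $\mathfrak u'$. Since $\mathfrak u'$ is its own normaliser, $\mathfrak n\subset\mathfrak m'=\mathfrak u'\cap\mathfrak m_{\mathbb C}$. The systems $\mathfrak m'$ and $\mathfrak m$ are of compact type and have the same complexification, so they are isomorphic by Theorem 3.6. Thus $\mathfrak n$ embeds in $\mathfrak m$. Finally, subsystems of $\mathfrak m$ correspond to totally geodesic submanifolds [6]. ∎

## 8 Classes of unbounded dimension

The four geometries in the introduction are closed under products. For such classes, the tensor identities reduce to ordinary ones, that is, to (4.2) with $k=1$.

**Theorem 8.1.** *Let $\mathcal K$ be closed under finite products. Then $\operatorname{Id}(\mathcal K)\subset\operatorname{Id}(N)$ if and only if the curvature algebras of $N$ satisfy all ordinary polynomial identities of the curvature algebras of $\mathcal K$.*

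*Proof.* Consider the set of families $(X_{i,u}(\mu))_{i,u}$, where $\mu$ runs over the markings of curvature algebras of $\mathcal K$. Scaling the covectors scales the family. Marking a product by the vectors $(v_j,v_j')$ and the covectors $\alpha_i\oplus\alpha_i'$ adds two families. So this set is a linear space. Its projection to any finite set of coordinates is also linear, and hence $J(\mathcal K)$ is generated by linear forms. A linear form $\sum c_{i,u}X_{i,u}$ is a relation exactly when $\sum_uc_{i,u}u$ is an ordinary identity for every $i$. Now apply Corollary 4.2. ∎

Two examples show where the boundedness assumptions of Section 3 are needed.

**Example 8.2.** Let $\mathfrak m$ be the Lie triple system of $S^2$. Let $M_k$ be a symmetric space with Lie triple system $\mathfrak m\otimes t\mathbb R[t]/(t^k)$. A marking of $\mathfrak m_{\mathbb C}$ gives a marking for $M_k$, with vectors $v_j\otimes t$ and covectors $a\otimes t^s\mapsto\alpha_i(a)$. The values of $X_{i,u}$ agree whenever $u$ has fewer than $k$ leaves. So $S^2$ satisfies every identity common to the $M_k$.

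However, the curvature algebras of the $M_k$ lie in the closed class where all operators $R(\,\cdot\,,a)a$ are nilpotent, and that of $S^2$ does not. Theorem 3.3 therefore fails without local boundedness.

**Example 8.3.** We adapt a familiar type of weak identity for spaces of triangular matrices. Let $a_1,a_2$ be a basis of $\mathbb R^2$, and let $e_0,\dots,e_{k+5}$ be a basis of $\mathbb R^{k+6}$. Define a linear map $A\colon\mathbb R^2\to\operatorname{End}(\mathbb R^{k+6})$ by
$$A(a_1)e_{i-1}=e_i\quad(i=1,2,k+5),\qquad A(a_2)e_{i-1}=e_i\quad(3\le i\le k+4),$$
with all other basis vectors sent to zero. On $M_k=\mathbb R^2\times\mathbb R^{k+6}$, put $\nabla_{(a,\eta)}(a',\eta')=(0,A(a)\eta')$ for constant fields. With $L(z)=T(z,\,\cdot\,)$, consider
$$w_j=[L(z_1),L(z_2)]\,L(z_3)^j\,[L(z_4),L(z_5)]\,T(z_6,z_7),$$
where the brackets are commutators of operators. Up to sign, $[A(a_1),A(a_2)]$ sends $e_1$ to $e_3$ and $e_{k+3}$ to $e_{k+5}$, and it kills the other basis vectors. So $w_j$ is an identity of $M_k$ exactly when $j\ne k$. No $w_j$ follows from the others, and the reduction to a finite subsystem in Section 6 fails without a bound on the dimension.

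## A Appendix

*Proof of Lemma 2.2.* (a) Taylor's formula along a geodesic gives
$$a\star b=\sum_{k\ge0}\frac1{k!}\,(\nabla^kb)(a,\dots,a)$$
as a series in $h$. If the coefficients of $a$ and $b$ are polynomials in $f$, then so are those of $a\star b$, by Lemma 3.1.

Fix $x$, and regard $\ell=\operatorname{Log}_x$ as a vector-valued function near $x$. Then
$$(a\circ b)(x)=\sum_{i,j\ge0}\frac1{i!\,j!}\,\nabla^i\bigl(\nabla^j\ell(b,\dots,b)\bigr)(a,\dots,a)\Big|_x,\qquad \theta_{\rm ex}(x)=\sum_{k\ge1}\frac{h^k}{k!}\,(f^k\ell)(x).$$
Since $\ell(x)=0$, each coefficient is a linear combination of expressions $\nabla^k\ell(w_1,\dots,w_k)$, with $k\ge1$ and polynomials $w_i$. The symmetrisation in Lemma 3.1 applies equally to functions, so we may replace the $\nabla^k\ell$ by the $\ell^{(k)}$. Now $\ell(\operatorname{Exp}_xtv)=tv$, so at $x$ we have $\ell^{(1)}=\mathrm{id}$ and $\ell^{(k)}=0$ for $k\ge2$. Each coefficient is therefore the value of a polynomial independent of $M$ and $x$. Its degree in $f$ equals the power of $h$.

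(b) The series of increments, truncated after $h^p$, form a vector space $\mathcal A$ containing $hf$. For increments $a$ and $b$, the truncated series of $(sa)\star(tb)$ and $(sa)\circ(tb)$ are polynomial in the real parameters $s$ and $t$. By interpolation, their coefficients of $st$ lie in $\mathcal A$. The first of these is $a\rhd b$. By (3.1), the second is
$$a\rhd b+\nabla^2\ell(a,b)=a\rhd b+\tfrac12[a,b].$$
So $\mathcal A$ is closed under both products, and it contains every $\sum_{k\le p}h^kw_k(f)$. ∎
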